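\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\ult}{Ult}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\upharpoonright}

\title{Cliques of mutually embeddable inner models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From $0^\sharp$ we construct a proper class of inner models that embed elementarily into one another by maps which all agree on the ordinals. Every constructible partial order is the inclusion order of a system of this kind. For countably closed models, mutual embeddability has the consistency strength of exactly one measurable cardinal, with or without agreement on the ordinals. This answers two questions of Eskew, Friedman, Hayut and Schlutzenberg.
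\end{abstract}
\maketitle

By a theorem of Kunen, $L$ has a nontrivial elementary self-embedding exactly when $0^\sharp$ exists. Answering a question from \cite{EF}, Eskew, Friedman, Hayut and Schlutzenberg \cite{EFHS} proved that the same hypothesis is equivalent to the existence of two distinct inner models that are \emph{mutually embeddable}, meaning that each embeds elementarily into the other. As they do, we work in NBG with Choice. An inner model is a transitive proper class model of $\ZFC$.

From $0^\sharp$, they obtain a pair of models for which the two embeddings agree on the ordinals. They also obtain arbitrarily large mutually embeddable families, but there the embeddings out of different models extend different embeddings of $L$ \cite[Theorem 3]{EFHS}. To get more than two models with a common action on the ordinals, they start from GCH and a $+2$-strong cardinal $\kappa$, and produce $\kappa^{++}$ models in a forcing extension \cite[Theorem 15]{EFHS}. We show that $0^\sharp$ already gives a proper class of such models, and that the inclusions between the models can be prescribed.

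\begin{definition}
A \emph{clique} is a system $\la M_x,j_{x,y}: x,y\in I\ra$ of distinct inner models and elementary embeddings $j_{x,y}\colon M_x\to M_y$ such that all the $j_{x,y}$, including those with $x=y$, have the same restriction to $\Ord$. It \emph{realizes} a partial order $\leq$ on $I$ if $M_x\sub M_y$ holds exactly when $x\leq y$.
\end{definition}

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item $0^\sharp$ exists.
\item There is a clique, definable without parameters, consisting of a proper class of pairwise $\sub$-incomparable models.
\item Every partial order that is isomorphic to a suborder of a partial order in $L$ is realized by a clique.
\end{enumerate}
\end{theorem}

The last clause covers all countable partial orders, since $L$ contains a universal one. It also covers well-ordered and reverse well-ordered chains of every set length. The proof relativizes, so if every set has a sharp, then every set-sized partial order is realized. In view of the second clause, one might hope to extend the third to class partial orders definable over $L$. This fails in $L[0^\sharp]$:

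\begin{theorem}\label{chains}
If the reverse ordering of $\Ord$ is realized by a clique, then $0^{\sharp\sharp}$ exists.
\end{theorem}

A $+2$-strong cardinal is also used in \cite[Proposition 19]{EFHS} to obtain two distinct mutually embeddable models that are countably closed. Question 2 of that paper asks for the consistency strength of this situation. Question 3 asks whether it is consistent that, in addition, the two embeddings agree on the ordinals. We answer both.

\begin{theorem}\label{closed}
Suppose $\kappa$ is measurable and $2^\kappa=\kappa^+$. Then every partial order of size at most $\kappa^+$ is realized by a clique of models closed under $\kappa$-sequences. Moreover, the following are equiconsistent:
\begin{enumerate}
\item There is a measurable cardinal.
\item There are two distinct, countably closed, mutually embeddable inner models.
\item There are two such models with embeddings that agree on the ordinals.
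\end{enumerate}
\end{theorem}

In \S\ref{sec:sharp} we give the basic construction and prove Theorems \ref{main} and \ref{chains}. In \S\ref{sec:closed} we run the construction over an iterated ultrapower and adjoin a Prikry sequence, which gives Theorem \ref{closed}. The last section lists what is left open.

Several ingredients come from earlier work. Woodin used automorphisms to find different lifts of an embedding with the same target model; see \cite{Go}. In \cite[Theorem 15]{EFHS}, Cohen coordinates are permuted across the critical point of a factor map, so that the target does not depend on which Cohen sets were in the domain. To do this over $L$, we need to add so many Cohen subsets of $\alpha^+$ that an indiscernible lies strictly between $\alpha$ and their number. The new point is to let the generic choose that number, in the manner of Woodin's fast function forcing (see \cite{Ha}). Our way of building generics along the indiscernibles follows \cite{Fr} and \cite[\S1]{EFHS}. Restoring closure with a Prikry sequence goes back to Bukovsk\'y \cite{Bu} and Dehornoy \cite{De}, and was applied to self-embeddings in \cite{EF,EFHS}.

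\section{Constructions from a sharp}\label{sec:sharp}

We prove Theorem \ref{main} in a relativized form.

\begin{theorem}\label{relative}
Suppose $z$ is a set of ordinals and $z^\sharp$ exists.
\begin{enumerate}
\item Every partial order that is isomorphic to a suborder of a partial order in $L[z]$ is realized by a clique of class-generic extensions of $L[z]$.
\item There is a clique of $\Ord$-many pairwise $\sub$-incomparable class-generic extensions of $L[z]$. For $z=\emptyset$, it can be taken definable without parameters.
\end{enumerate}
\end{theorem}

The converse implications in Theorem \ref{main} follow from Kunen's theorem, since an elementary embedding between distinct inner models moves an ordinal, and so restricts to a nontrivial embedding of $L$.

We first isolate the properties of the ground model that the construction uses, so that it can be applied again in \S\ref{sec:closed}. Write $W_\alpha$ for $V_\alpha^W$. A forcing is $\gamma^+$-closed if descending sequences of length at most $\gamma$ have lower bounds.

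\begin{definition}
Let $\Omega$ be $\omega$ or $\Ord$. A \emph{frame} of length $\Omega$ consists of an inner model $W$, an infinite $W$-cardinal $\rho$, an increasing continuous sequence $\la\kappa_i:i\leq\Omega\ra$ of $W$-inaccessibles above $\rho$ (where $\kappa_{\Ord}=\Ord$), and an elementary $j_s\colon W\to W$ for each strictly increasing $s\colon\Omega\to\Omega$. Writing $e_i$ for the embedding attached to $\xi\mapsto i+\xi$, we require:
\begin{itemize}
\item[(F1)] $j_s(\kappa_i)=\kappa_{s(i)}$ for $i<\Omega$, and $j_s$ fixes $\kappa_\Omega$. Also $j_{\mathrm{id}}=\mathrm{id}$, $j_s\circ j_t=j_{s\circ t}$, and $j_s\rest W_{\kappa_i}$ depends only on $s\rest i$.
\item[(F2)] For each $i<\Omega$, every element of $W$ has the form $e_i(f)(\xi)$, where $f\in W$ has domain $\kappa_0$ and $\xi<\kappa_i$.
\item[(F3)] For limit $\lambda\leq\Omega$, every club in $\kappa_\lambda$ that is definable over $W$ with parameters contains $\kappa_i$ for all large $i<\lambda$.
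\item[(F4)] Every forcing in $W_{\kappa_3}$ that is $\rho^+$-closed in $W$ has a $W$-generic filter in $V$.
\end{itemize}
\end{definition}

By (F1), every $j_s$ is the identity on $W_{\kappa_0}$.

\begin{lemma}\label{sharpframe}
Suppose $z^\sharp$ exists and $\rho\geq\sup z$ is an infinite cardinal of $W=L[z]$. Then the Silver indiscernibles for $L[z]$ above $\rho$ give a frame of length $\Ord$.
\end{lemma}

\begin{proof}
We use the standard properties of indiscernibles \cite[\S9]{Ka}. Every $x\in W$ is of the form $\tau(\vec\beta,\kappa_{i_0},\dots,\kappa_{i_n})$, where $\tau$ is a Skolem term of $(L[z],\in,z)$ and $\vec\beta\leq\rho$. Define $j_s$ by applying $s$ to the indices. If $x\in W_{\kappa_i}$, then by remarkability the value of the term does not depend on the indiscernibles $\geq\kappa_i$. This gives (F1). For (F2), the indiscernibles $\geq\kappa_i$ are in the range of $e_i$, and the other parameters can be coded by one ordinal below $\kappa_i$.

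A club as in (F3) is definable from indiscernibles $\geq\kappa_\lambda$ and ordinals below $\kappa_i$, for any large enough $i<\lambda$. By remarkability, its next element above any $\beta<\kappa_i$ is below $\kappa_i$. So it contains $\kappa_i$.

Finally, $W_{\kappa_3}$ is covered by the countably many sets $\{\tau(\vec\beta,\kappa_0,\dots,\kappa_n):\vec\beta\leq\rho\}$, each of which is in $W$ and has size at most $\rho$ there. For a forcing as in (F4), the dense open sets in any one of these have dense intersection. A filter meeting the countably many intersections is generic.
\end{proof}

\subsection{The forcing}
Fix a frame. The following definitions are made in $W$. A \emph{block} is a pair $(\alpha,\beta)$ of inaccessibles with $\rho<\alpha<\beta<\kappa_\Omega$. Let $\QQ(\alpha,\beta)=\add(\alpha^+,\beta)$ be the set of partial functions from $\beta\times\alpha^+$ to $2$ of size at most $\alpha$.

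\begin{definition}
A condition in $\PP$ is a function $p$ such that:
\begin{enumerate}
\item $\dom p$ is a set of blocks $(\alpha,\beta)$ whose intervals $[\alpha,\beta]$ are pairwise disjoint;
\item for each inaccessible $\gamma$, fewer than $\gamma$ of these blocks begin below $\gamma$;
\item $p(b)\in\QQ(b)$ for each $b\in\dom p$.
\end{enumerate}
We put $p\leq q$ if $\dom p\supseteq\dom q$ and $p(b)\supseteq q(b)$ for all $b\in\dom q$. Let $\PP(\gamma,\delta)$ consist of the conditions whose blocks lie strictly between $\gamma$ and $\delta$.
\end{definition}

We identify $q\in\QQ(b)$ with the condition that has domain $\{b\}$ and value $q$. Taking unions shows that $\PP(\gamma,\delta)$ is $\gamma^+$-closed. If $\delta$ is inaccessible, then $\PP(\rho,\delta)=\PP\cap W_\delta$. For a block $(\alpha,\beta)$ between $\gamma$ and $\delta$, the conditions of $\PP(\gamma,\delta)$ that have this block in their domain form a copy of
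\begin{equation}\label{factor}
\PP(\gamma,\alpha)\times\QQ(\alpha,\beta)\times\PP(\beta,\delta).
\end{equation}

If $\Omega=\Ord$, then $\PP$ is a class forcing, and generic filters are required to meet all dense classes definable over $W$ with parameters. Any condition can be extended by an arbitrarily high block $(\alpha,\beta)$. Below the extension, $\PP$ is the product of a forcing of size $\alpha$ and an $\alpha^+$-closed forcing. So Easton's argument shows that $\PP$ satisfies the forcing theorem and preserves $\ZFC$; see \cite[Chapter 2]{Fr}. For either value of $\Omega$ we therefore have the usual lifting criterion: if $G$ and $H$ are $\PP$-generic over $W$ and $j_s[G]\sub H$, then $\tau^G\mapsto j_s(\tau)^H$ is an elementary embedding of $W[G]$ into $W[H]$.

Call $\lambda<\Omega$ \emph{initial} if it is zero or a limit. For initial $\lambda$ we distinguish the blocks
\[
b_{\lambda,0}=(\kappa_\lambda,\kappa_{\lambda+1}),\qquad
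b_{\lambda,n}=(\kappa_{\lambda+3n-1},\kappa_{\lambda+3n+1})\quad(1\leq n<\omega).
\]
Thus $b_{\lambda,0}$ has no $\kappa_i$ in its interior, and each of the others has one. The \emph{pieces} of $\PP$ are the forcings on these blocks and on the gaps between them:
\[
\PP(\rho,\kappa_0),\qquad \QQ(b_{\lambda,n}),\qquad \PP(\kappa_{\lambda+3n+1},\kappa_{\lambda+3n+2})\qquad(\lambda\text{ initial},\ n<\omega).
\]
Given a $W$-generic filter on each piece, the filter \emph{assembled} from them consists of the finite unions of their conditions, using at most one condition from each piece.

\begin{lemma}\label{assemble}
Every assembled filter $G$ is $\PP$-generic over $W$. Moreover, $G\cap\PP(\rho,\alpha)$ is $\PP(\rho,\alpha)$-generic over $W$ whenever $\alpha$ begins a distinguished block.
\end{lemma}

\begin{proof}
We prove the second statement by induction on $\alpha$, allowing also $\alpha=\kappa_\Omega$. It is given for $\kappa_0$. Suppose it holds for $\alpha$, that $(\alpha,\beta)$ is distinguished, and that the next distinguished block begins at $\gamma$. Since $\QQ(\alpha,\beta)$ is $\alpha^+$-closed, it adds no subsets of $\PP(\rho,\alpha)$. Likewise $\PP(\beta,\gamma)$ adds no subsets of $\PP(\rho,\alpha)\times\QQ(\alpha,\beta)$. So the three filters are mutually generic, and the statement for $\gamma$ follows from (\ref{factor}).

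Let $\lambda\leq\Omega$ be a limit and let $O$ be dense in $\PP(\rho,\kappa_\lambda)$ and definable over $W$. For club many $\gamma<\kappa_\lambda$, each condition in $W_\gamma$ has an extension in $O\cap W_\gamma$. By (F3), some such $\gamma$ begins a distinguished block. Then $O\cap\PP(\rho,\gamma)$ is dense in $\PP(\rho,\gamma)$, and $G$ meets it by induction.
\end{proof}

\subsection{Many lifts of one embedding}
Using (F4), fix $W$-generic filters
\[
A\sub\QQ(\kappa_0,\kappa_2),\qquad B\sub\PP(\kappa_0,\kappa_1),\qquad C\sub\PP(\rho,\kappa_0).
\]
Let $A_i\sub\QQ(\kappa_i,\kappa_{i+2})$ and $B_i\sub\PP(\kappa_i,\kappa_{i+1})$ be the filters generated by $e_i[A]$ and $e_i[B]$. These are generic over $W$, as in \cite[Lemma 5]{EFHS}. Indeed, by (F2) a dense open set has the form $e_i(f)(\xi)$, and we may assume that all values of $f$ are dense open. By $\kappa_0^+$-closure, $A$ (respectively $B$) contains some $p\in\bigcap\ran f$, and then $e_i(p)\in e_i(f)(\xi)$.

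Let $A_i^-=A_i\cap\QQ(\kappa_i,\kappa_{i+1})$. This is generic for $\QQ(\kappa_i,\kappa_{i+1})$, and restricting conditions shows that it is generated by $e_i[A_0^-]$. The \emph{default} filters on the pieces are
\begin{gather*}
C\text{ on }\PP(\rho,\kappa_0),\qquad B_i\text{ on each gap }\PP(\kappa_i,\kappa_{i+1}),\\
A^-_\lambda\text{ on }\QQ(b_{\lambda,0}),\qquad A_{\lambda+3n-1}\text{ on }\QQ(b_{\lambda,n})\text{ for }n\geq1.
\end{gather*}

All our embeddings will extend $j=j_s$, where for initial $\lambda$,
\[
s(\lambda)=\lambda+2,\qquad s(\lambda+n)=\lambda+n+3\quad(1\leq n<\omega).
\]
This embedding sends $b_{\lambda,n}$ to $b_{\lambda,n+1}$, and each gap to the next gap. No piece is sent to $\QQ(b_{\lambda,0})$.

\begin{lemma}\label{default}
The embedding $j$ maps the default filter on each piece into the default filter on the image of that piece. Moreover, for initial $\lambda$,
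\[
j[\QQ(b_{\lambda,0})]\sub\QQ(\kappa_{\lambda+2},\kappa_{\lambda+3}).
\]
\end{lemma}

\begin{proof}
The filter $C$ is fixed pointwise. If $i$ is a successor ordinal, then by (F1), $j\circ e_i$ and $e_{i+3}$ agree on $W_{\kappa_2}\supseteq A\cup B$. So $j[A_i]\sub A_{i+3}$ and $j[B_i]\sub B_{i+3}$. If $\lambda$ is initial, then $j\circ e_\lambda$ and $e_{\lambda+2}$ agree on $W_{\kappa_1}\supseteq A_0^-$, so $j[A^-_\lambda]\sub A_{\lambda+2}$.

For the last statement, let $s'$ agree with $s$ except that $s'(\lambda+1)=\lambda+3$. Then $j$ and $j_{s'}$ agree on $W_{\kappa_{\lambda+1}}\supseteq\QQ(b_{\lambda,0})$, and $j_{s'}(\QQ(b_{\lambda,0}))=\QQ(\kappa_{\lambda+2},\kappa_{\lambda+3})$.
\end{proof}

Let $u\colon\beta\to\beta$ be an injection in $W$. For $q\in\QQ(\alpha,\beta)$, let $u\cdot q$ be the result of moving each column $\xi$ of $q$ to position $u(\xi)$. If $F\sub\QQ(\alpha,\beta)$ is generic over $W$, then so is
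\[
u^*F=\{q:u\cdot q\in F\}.
\]
Its $\xi^{th}$ Cohen set is the $u(\xi)^{th}$ Cohen set of $F$.

A \emph{label} is a pair $x=(\lambda,Y)$, where $\lambda$ is initial and $Y\in W$ is an unbounded subset of $\kappa_{\lambda+1}$. Let $u_Y\colon\kappa_{\lambda+1}\to Y$ be the increasing enumeration. Assemble $G_x$ from $u_Y^*A^-_\lambda$ on $\QQ(b_{\lambda,0})$ and the default filters on all other pieces, and put $M_x=W[G_x]$. Let $c^\lambda_\xi$ be the $\xi^{th}$ Cohen set of $A^-_\lambda$.

\begin{proposition}\label{lifts}
Let $x=(\lambda,Y)$ and $y=(\mu,Z)$ be labels.
\begin{enumerate}
\item There is an assembled filter $H_{x,y}$, differing from $G_y$ on at most one piece, such that $W[H_{x,y}]=M_y$ and $j[G_x]\sub H_{x,y}$. Thus $j$ lifts to an elementary $j_{x,y}\colon M_x\to M_y$.
\item For $\xi<\kappa_{\lambda+1}$, we have $c^\lambda_\xi\in M_y$ if and only if $\lambda\neq\mu$ or $\xi\in Z$.
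\item If $\lambda=\mu$, then $M_x\sub M_y$ if and only if $Y\sub Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $u=u_Y$, so that $j(u)$ is an injection of $\kappa_{\lambda+4}$ into itself. The complements of $\kappa_{\lambda+3}$ and of $j(u)[\kappa_{\lambda+3}]$ in $\kappa_{\lambda+4}$ both have order type $\kappa_{\lambda+4}$. Let $\pi\in W$ be the permutation of $\kappa_{\lambda+4}$ that agrees with $j(u)$ on $\kappa_{\lambda+3}$ and is increasing on the rest. On the piece $\QQ(b_{\lambda,1})$, the filter $G_y$ uses $A_{\lambda+2}$. Obtain $H_{x,y}$ by using $\pi^*A_{\lambda+2}$ there instead. Since $\pi$ is a permutation in $W$, we have $W[H_{x,y}]=W[G_y]$.

Conditions in $G_x$ are finite unions, so we can check that $j[G_x]\sub H_{x,y}$ one piece at a time. On a piece other than $\QQ(b_{\lambda,0})$, the filter $G_x$ uses the default. The image of such a piece is neither $\QQ(b_{\lambda,1})$ nor $\QQ(b_{\mu,0})$, so $H_{x,y}$ uses the default there, and Lemma \ref{default} applies.

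It remains to consider $q\in u^*A^-_\lambda$. By Lemma \ref{default}, $j(q)$ only mentions columns below $\kappa_{\lambda+3}$. Hence
\[
\pi\cdot j(q)=j(u)\cdot j(q)=j(u\cdot q)\in j[A^-_\lambda]\sub A_{\lambda+2},
\]
and so $j(q)\in\pi^*A_{\lambda+2}$.

(2) If $\lambda\neq\mu$ or $\xi\in Z$, then $c^\lambda_\xi$ is one of the Cohen sets added by $G_y$. Suppose $\lambda=\mu$ and $\xi\notin Z$. By (\ref{factor}) and Easton's lemma, every subset of $(\kappa_\lambda^+)^W$ in $M_y$ belongs to $W[G_y\cap\PP(\rho,\kappa_\lambda)][u_Z^*A^-_\lambda]$. The filters $G_y\cap\PP(\rho,\kappa_\lambda)$ and $A^-_\lambda$ are mutually generic, so by the product lemma $c^\lambda_\xi$ is not in this model.

(3) If $Y\sub Z$, then $u_Y^*A^-_\lambda=(u_Z^{-1}\circ u_Y)^*(u_Z^*A^-_\lambda)$, so $M_x\sub M_y$. The converse follows from (2).
\end{proof}

Any partial order $R\in W_{\kappa_1}$ is now realized by a clique. We may assume that its domain is an ordinal $\eta<\kappa_1$, and we use the labels
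\begin{equation}\label{labels}
\bigl(0,\ \{r':r'\leq_R r\}\cup[\eta,\kappa_1)\bigr)\qquad(r<\eta).
\end{equation}
A suborder of $R$, whether or not it is in $W$, is realized by the corresponding part of this clique.

\begin{proof}[Proof of Theorem \ref{relative}]
For (1), given $R\in L[z]$, apply Lemma \ref{sharpframe} with $\rho$ above the rank of $R$, and use the labels (\ref{labels}).

For (2), use the labels $(\lambda,\kappa_{\lambda+1}\setminus\{0\})$ for all initial $\lambda$. By Proposition \ref{lifts}, the set $c^\lambda_0$ is missing from the $\lambda^{th}$ model and belongs to all the others. So the models are pairwise incomparable. If $z=\emptyset$, take $\rho=\omega$. The only choices made were those of $A$, $B$ and $C$. Such filters exist in $L[0^\sharp]$, by Lemma \ref{sharpframe} applied there, and we take the least ones in its canonical well-order.
\end{proof}

\subsection{Chains of length $\Ord$}
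The models just constructed differ only by sets that are added near indiscernibles. To prove Theorem \ref{chains}, we show that something similar holds for comparable members of any clique.

\begin{lemma}\label{generators}
Suppose $0^\sharp$ exists, $j\colon L\to L$ is elementary, $\omega\leq\delta\leq\eta$, and $[\delta,\eta]$ contains no Silver indiscernible. Then every $\zeta<j(\eta)$ is of the form $j(h)(a)$, where $h\colon\delta^{<\omega}\to\eta$ is in $L$ and $a\in j(\delta)^{<\omega}$.
\end{lemma}

\begin{proof}
The statement involves only a set-sized part of $j$. So we may replace $j$ by the ultrapower map by a long enough extender derived from it. This map fixes all large strong limit cardinals of large enough cofinality. Let $\vec\nu$ be an increasing $\omega$-sequence of such cardinals above $j(\eta)$. They are Silver indiscernibles.

By hypothesis, $\eta=\tau(b,\vec\nu\rest n)$ for some term $\tau$, some $n$ and some $b\in\delta^{<\omega}$. Then $j(\eta)=\tau(j(b),\vec\nu\rest n)$, so by remarkability $[j(\delta),j(\eta)]$ contains no indiscernible. Hence $\zeta=\sigma(a,\vec\nu\rest m)$ for some term $\sigma$, some $m$ and some $a\in j(\delta)^{<\omega}$. Let $h(t)=\sigma(t,\vec\nu\rest m)$ when this is defined and belongs to $\eta$, and let $h(t)=0$ otherwise.
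\end{proof}

\begin{proof}[Proof of Theorem \ref{chains}]
Let $\la M_\alpha:\alpha\in\Ord\ra$ be the strictly decreasing sequence of models, and put $M=M_0$. Let $j_\alpha\colon M_\alpha\to M$ be the embeddings from the clique. They are nontrivial and have a common restriction $j$ to $L$, so $0^\sharp$ exists. If $0^\sharp\in M$, then $j_0$ restricts to a nontrivial self-embedding of $L[0^\sharp]$, and $0^{\sharp\sharp}$ exists. We assume that $0^\sharp\notin M$ and derive a contradiction.

Let $d_\alpha(\gamma)$ be the least ordinal $\eta$ such that every $X\in\p(\gamma)^M$ is a union of fibers of some function $F\colon\gamma\to\eta$ in $M_\alpha$. Then $d_\alpha(\gamma)\leq\gamma$, and $d_\alpha(\gamma)$ is nondecreasing in $\alpha$. Let $d(\gamma)$ be its eventual value. For any $\theta$ and all large $\alpha$, we have $d\rest\theta=d_\alpha\rest\theta$. The latter can be computed in $M$ from the set $V_{\theta+\omega}^{M_\alpha}$, so $d\rest\theta\in M$.

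For infinite $\gamma$, write $\gamma^*=((2^{|\gamma|})^+)^M$. In each $M_\alpha$, the set $\p(\gamma)$ has cardinality below $\gamma^*$.

\begin{claim}
If $\omega\leq\delta\leq\gamma$ and $[\delta,\gamma^*]$ contains no Silver indiscernible, then $d(\gamma)\leq\delta^*$.
\end{claim}

\begin{proof}
Fix $\alpha$ and $X\in\p(\gamma)^M$. Let $g\in M_\alpha$ map $\gamma^*$ onto $\p(\gamma)^{M_\alpha}$. Then $j_0(X)=j_\alpha(g)(\zeta)$ for some $\zeta<j(\gamma^*)$. By Lemma \ref{generators}, $j_0(X)=j_\alpha(f)(a)$ for some $f\in M_\alpha$ with domain $\delta^{<\omega}$ and some $a\in j(\delta)^{<\omega}$. In $M_\alpha$, define $F(\beta)=\{t:\beta\in f(t)\}$ for $\beta<\gamma$. Since $j_0(\beta)=j_\alpha(\beta)$,
\[
\beta\in X\iff j_\alpha(\beta)\in j_\alpha(f)(a)\iff a\in j_\alpha(F(\beta)).
\]
So $X$ is a union of fibers of $F$. Now compose $F$ with an injection in $M_\alpha$ of $\p(\delta^{<\omega})^{M_\alpha}$ into $\delta^*$.
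\end{proof}

Suppose $d$ is unbounded. Let $\gamma_0=\omega$, and let $\gamma_{n+1}$ be least with $d(\gamma_{n+1})>\gamma_n^*$. Then $\gamma_{n+1}>\gamma_n^*$, and by the claim each interval $[\gamma_n,\gamma_{n+1}^*]$ contains an indiscernible. Thus $\theta=\sup_n\gamma_n$ is an indiscernible, and so it is regular in $L$. But $\la\gamma_n:n<\omega\ra$ is definable in $M$ from $d\rest\theta$, so $\theta$ is a singular cardinal of $M$. This contradicts Jensen's covering lemma in $M$.

Hence $d$ is bounded by some $\eta$. Choose $\alpha<\beta$ with $\p(\eta)^{M_\alpha}=\p(\eta)^{M_\beta}$. Any set of ordinals $X\in M_\alpha$ is a union of fibers of some $F\in M_\beta$ with values in $\eta$. Then $F[X]\in\p(\eta)^{M_\alpha}\sub M_\beta$, so $X=F^{-1}[F[X]]\in M_\beta$. Therefore $M_\alpha=M_\beta$, a contradiction.
\end{proof}

\section{Countably closed models}\label{sec:closed}

In this section we prove Theorem \ref{closed}. Let $\mathcal U$ be a normal measure on $\kappa$ and assume $2^\kappa=\kappa^+$. Let $N_0=\ult(V,\mathcal U)$ and $\kappa_0=j_{\mathcal U}(\kappa)$. Let $\la N_m,i_{m,n}:m\leq n\leq\omega\ra$ be the iteration of $N_0$ by $j_{\mathcal U}(\mathcal U)$, and put
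\[
W=N_\omega,\qquad i=i_{0,\omega},\qquad \rho=\kappa,\qquad \kappa_m=i_{0,m}(\kappa_0)\quad(m\leq\omega).
\]
We use the following standard facts \cite[\S19]{Ka}. For finite $m$, the model $N_m$ is closed under $\kappa$-sequences from $V$ and under $\kappa_0$-sequences from $N_0$, and it has the same $V_{\kappa_m+1}$ as $W$. The elements of $\ran i_{m,\omega}$ are the sets $i(f)(\kappa_0,\dots,\kappa_{m-1})$ for $f\in N_0$. The $\kappa_m$, $m<\omega$, are indiscernibles for $W$ over $\ran i$.

For increasing $s\colon\omega\to\omega$ we can therefore define an elementary $j_s\colon W\to W$ by
\[
j_s\bigl(i(f)(\kappa_0,\dots,\kappa_{m-1})\bigr)=i(f)(\kappa_{s(0)},\dots,\kappa_{s(m-1)}).
\]

\begin{lemma}
This is a frame of length $\omega$, and the filters $A$ and $B$ can be chosen in $N_0$.
\end{lemma}

\begin{proof}
Property (F1) holds because $W_{\kappa_m}\sub\ran i_{m,\omega}$, and (F2) is proved as in Lemma \ref{sharpframe}. A club of $\kappa_\omega$ that lies in $\ran i_{m,\omega}$ contains $\kappa_m$, which gives (F3). The set $W_{\kappa_3}$ is closed under $\kappa$-sequences and has size $2^\kappa=\kappa^+$. So a forcing as in (F4) is $\kappa^+$-closed in $V$, and its dense subsets from $W$ can be met in $\kappa^+$ steps. The same argument works in $N_0$ with $\kappa_0$ in place of $\kappa$, and there it applies to $\QQ(\kappa_0,\kappa_2)$ and $\PP(\kappa_0,\kappa_1)$.
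\end{proof}

Choose $A,B\in N_0$ and carry out the construction of \S\ref{sec:sharp}. The only initial ordinal is now $0$. We will adjoin $\la\kappa_m:m<\omega\ra$ to each $M_x$ and lift the maps $j_{x,y}$ once more.

\subsection{A measure on triples}
Let $E=\{2,5,8,\dots\}$, so that the distinguished blocks after the first are $(\kappa_m,\kappa_{m+2})$ for $m\in E$. For $m<\omega$ put
\[
a_m=\{\kappa_m,\kappa_{m+1},\kappa_{m+2}\},\qquad
T_m=\{q\cup r:q\in A_m,\ r\in B_{m+2}\}\sub\PP(\rho,\kappa_{m+3}),
\]
where $q$ is regarded as a condition with one block. For $m\in E$ we have $j(a_m)=a_{m+3}$.

The map $i_{0,m}$ sends the iteration to its tail starting at $N_m$, so $i_{0,m}\rest W=e_m$. Thus $i_{0,m}(A)$ is a filter containing $e_m[A]$. Since generic filters are maximal, $i_{0,m}(A)=A_m$. In the same way $B_2=i_{0,2}(B)\in N_0$ and $i_{0,m}(B_2)=B_{m+2}$. So $T_0\in N_0$ and $T_m=i_{0,m}(T_0)$.

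In $N_0$, let $\dot D_0$ be the set of pairs $(\dot S,p)$ such that $\dot S$ is a nice $\PP(\rho,\kappa_0)$-name for a subset of $[\kappa_0]^3$, $p\in\PP(\rho,\kappa_0)$, and for some $t\in T_0$,
\[
N_3\models\ p\cup t\Vdash_{\PP(\rho,\kappa_3)} a_0\in i_{0,3}(\dot S).
\]
Then $\dot D=i(\dot D_0)$ is a $\PP$-name, and $j(\dot D)=\dot D$. Apply $i_{0,m}$ to the definition of $\dot D_0$, and then use the elementarity of $i_{m,\omega}$ and $i_{m+3,\omega}$. We find that for $p\in\PP(\rho,\kappa_m)$ and any nice $\PP$-name $\dot S\in\ran i_{m,\omega}$ for a subset of $[\kappa_\omega]^3$,
\begin{equation}\label{name}
(\dot S,p)\in\dot D\iff\exists t\in T_m\ \bigl(p\cup t\Vdash_\PP a_m\in\dot S\bigr).
\end{equation}

Call an assembled filter \emph{standard} if it uses the default on all but finitely many pieces. The filters $G_x$ and $H_{x,y}$ are standard.

\begin{lemma}\label{measure}
Let $G$ be standard and $D=\dot D^G$. Then
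\[
D=\{S\in\p([\kappa_\omega]^3)^{W[G]}:a_m\in S\text{ for all large }m\in E\}.
\]
In $W[G]$, $D$ is a countably complete ultrafilter, and for every family $\la S_\sigma:\sigma\in[\kappa_\omega]^{<\omega}\ra$ of its members, $D$ contains the diagonal intersection
\[
\{a:a\in S_\sigma\text{ for all finite }\sigma\sub\min a\}.
\]
\end{lemma}

\begin{proof}
We only consider $m\in E$ so large that $G$ uses the default on all pieces from $\kappa_m$ on. In particular $T_m\sub G$. By (\ref{name}):
\begin{itemize}
\item[(i)] If $S\in D$, then $a_m\in S$ for all large $m\in E$.
\end{itemize}
In the other direction, we claim:
\begin{itemize}
\item[(ii)] If $\dot S\in\ran i_{m,\omega}$ is a nice name and $a_m\in\dot S^G$, then $\dot S^G\in D$.
\end{itemize}
By the elementarity of $i_{m+3,\omega}$, densely many conditions of $\PP(\rho,\kappa_{m+3})$ decide, in the sense of $\PP$, whether $a_m\in\dot S$. By Lemma \ref{assemble}, $G$ contains one of them. We may take it to be of the form $p\cup t$, with $p\in G\cap\PP(\rho,\kappa_m)$ and $t\in T_m$. It must force $a_m\in\dot S$, so $(\dot S,p)\in\dot D$ by (\ref{name}). This proves (ii).

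Now let $\la S_\sigma:\sigma\in[\kappa_\omega]^{<\omega}\ra\in W[G]$ be any family of subsets of $[\kappa_\omega]^3$. Choose in $W$ a family of nice names for these sets and their complements. For large $m$ this family is in $\ran i_{m,\omega}$, and hence so are the names indexed by $\sigma\sub\kappa_m$. By (i) and (ii), for all large $m\in E$ and all finite $\sigma\sub\kappa_m$,
\[
a_m\in S_\sigma\iff S_\sigma\in D.
\]
Applied to constant families, this gives the description of $D$ and shows that $D$ is an ultrafilter. The general case gives countable completeness and closure under diagonal intersections.
\end{proof}

\subsection{Adding the critical sequence}
Let $G$ be standard and $D=\dot D^G$. In $W[G]$, let $\mathbb R_D$ be the following Prikry forcing. A \emph{stem} is a finite subset of $\kappa_\omega$ whose size is divisible by three. A condition is a pair $(\sigma,S)$, where $\sigma$ is a stem and $S\in D$. We put $(\sigma',S')\leq(\sigma,S)$ if $S'\sub S$ and $\sigma'$ is obtained from $\sigma$ by adding finitely many triples from $S$, each lying above all previous points.

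For $k\in E$, let $\Gamma_k$ be the filter of all $(\sigma,S)$ such that for some $l\in E$ with $l\geq k$, we have $\sigma=\{\kappa_n:k\leq n<l\}$ and $a_m\in S$ for all $m\in E\setminus l$. The next lemma is a version of Mathias' criterion \cite{Ma}.

\begin{lemma}
$\Gamma_k$ is $\mathbb R_D$-generic over $W[G]$.
\end{lemma}

\begin{proof}
Work in $W[G]$, and let $O$ be dense open. Say that a stem $\sigma$ has rank $0$ if $(\sigma,S)\in O$ for some $S$. Say that it has rank at most $n+1$ if it has rank at most $n$, or if $\sigma\cup a$ has rank at most $n$ for $D$-almost all $a$. Choose sets $S_\sigma\in D$ of triples above $\sigma$ as follows. If $\sigma$ has rank $0$, then $(\sigma,S_\sigma)\in O$. If $\sigma$ has positive rank, then $\sigma\cup a$ has smaller rank for all $a\in S_\sigma$. If $\sigma$ has no rank, then neither does $\sigma\cup a$ for any $a\in S_\sigma$; this is possible by countable completeness. Let $S\in D$ be the diagonal intersection.

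If $\sigma$ had no rank, then $(\sigma,S)$ would have no extension in $O$. So every stem has a rank. By Lemma \ref{measure}, $a_m\in S$ for all large $m\in E$. From that point on, the ranks of the stems occurring in $\Gamma_k$ decrease until we reach a stem $\sigma$ of rank $0$. All later triples $a_m$ are in $S$, and hence in $S_\sigma$. So $(\sigma,S_\sigma)\in O\cap\Gamma_k$.
\end{proof}

For a label $x$, let $D_x=\dot D^{G_x}$, let $\Gamma^x_k\sub\mathbb R_{D_x}$ be the filters just defined, and put $M_x^*=M_x[\Gamma^x_2]$. This is the least inner model that includes $M_x$ and contains $\la\kappa_m:m<\omega\ra$. In particular, it is also equal to $M_x[\Gamma^x_5]$.

\begin{proposition}\label{star}
Let $x=(0,Y)$ and $y=(0,Z)$ be labels.
\begin{enumerate}
\item $j_{x,y}$ lifts to an elementary embedding of $M_x^*$ into $M_y^*$.
\item $M_x^*$ is closed under $\kappa$-sequences.
\item $M_x^*\sub M_y^*$ if and only if $Y\sub Z$.
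\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $j(\dot D)=\dot D$, we have $j_{x,y}(D_x)=\dot D^{H_{x,y}}$. The description in Lemma \ref{measure} depends only on the model $W[H_{x,y}]=W[G_y]$, so $j_{x,y}(D_x)=D_y$. Since $j(a_m)=a_{m+3}$ for $m\in E$, we have $j_{x,y}[\Gamma^x_2]\sub\Gamma^y_5$. Thus $j_{x,y}$ lifts.

(2) As $M_x^*\models\ZFC$, it suffices to consider a sequence of ordinals $\la\gamma_\xi:\xi<\kappa\ra$. Write $\gamma_\xi=i(f_\xi)(\kappa_0,\dots,\kappa_{n_\xi-1})$ with $f_\xi\in N_0$. The sequence $\la(f_\xi,n_\xi):\xi<\kappa\ra$ is in $N_0$. Since $\kappa<\kappa_0$, its image under $i$ is $\la(i(f_\xi),n_\xi):\xi<\kappa\ra\in W$. From this and $\la\kappa_m:m<\omega\ra$, the model $M_x^*$ computes the given sequence.

(3) If $Y\sub Z$, then $M_x\sub M_y$ and so $M_x^*\sub M_y^*$. For the converse, let $g=G_y\cap\PP(\rho,\kappa_2)$. Since $N_2$ and $W$ have the same $V_{\kappa_2+1}$, the filter $g$ is generic over $N_2$, and every subset of $\kappa_1$ in $N_2[g]$ belongs to $W[g]\sub M_y$. The model $N_2$ includes $W$, and it contains $\la\kappa_m:m<\omega\ra$ and $\la T_m:m\in E\ra=\la i_{2,m}(T_2):m\in E\ra$. So $G_y\in N_2[g]$ and $M_y^*\sub N_2[g]$. Hence $M_y^*$ and $M_y$ have the same subsets of $\kappa_1$. If $\xi\in Y\setminus Z$, then $c^0_\xi\in M_x^*\setminus M_y^*$ by Proposition \ref{lifts}.
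\end{proof}

We can now prove the first assertion of Theorem \ref{closed}. In $N_0$, amalgamate along a chain of length $\kappa^+$ to build a partial order $R$ on $(2^\kappa)^{N_0}$ that realizes every one-point extension of each of its suborders of size at most $\kappa$. Then $R\in W_{\kappa_0}$. Since $N_0$ is closed under $\kappa$-sequences, $R$ has the same extension property in $V$. So every partial order of size at most $\kappa^+$ embeds into $R$, one point at a time. By Proposition \ref{star}, the models $M_x^*$ with labels as in (\ref{labels}) form a clique of $\kappa$-closed models realizing $R$, and we pass to the appropriate part of it.

\subsection{The lower bound}
If $\mathcal U$ is a normal measure, then $L[\mathcal U]$ has a measurable cardinal and satisfies GCH, by theorems of Solovay and Silver \cite[\S20]{Ka}. So by the above, the consistency of (1) in Theorem \ref{closed} implies that of (3). Clearly (3) implies (2). Composing the two embeddings in (2) gives a nontrivial self-embedding of a countably closed inner model, so the next proposition completes the proof. It is a routine application of core model theory; compare \cite{Sch}.

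\begin{proposition}
If some countably closed inner model $M$ has a nontrivial elementary self-embedding, then there is an inner model with a measurable cardinal.
\end{proposition}

\begin{proof}
Suppose there is no such inner model. Then the same is true in $M$. Under this hypothesis, the Dodd--Jensen core model $K$ has no nontrivial elementary self-embedding, and every uncountable set of ordinals is covered by a set in $K$ of the same cardinality \cite{Do,DJ}. The given embedding restricts to a nontrivial self-embedding of $K^M$, so $K^M\neq K$.

Hence some mouse is missing from $M$. By the comparison theory of mice \cite{Do}, it lies above all mice of $M$, and every set of ordinals in $K^M$ belongs to all of its sufficiently long iterates. The critical points of its iteration form a club class. Each of them is regular in all later iterates, and therefore in $K^M$. Choose one that is an uncountable cardinal of cofinality $\omega$ in $V$. By countable closure, it is a singular cardinal of $M$. By the covering lemma in $M$, it is singular in $K^M$, a contradiction.
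\end{proof}

\section{Open questions}

Theorem \ref{chains} rules out a version of Theorem \ref{main} for all class partial orders. For set-sized orders that do not embed into a constructible one, our proof needs more than $0^\sharp$, and we do not know whether this is necessary.

\begin{question}
Does the existence of $0^\sharp$ imply that every set-sized partial order is realized by a clique?
\end{question}

\begin{question}
Is it consistent that a clique realizes the reverse ordering of $\Ord$? If so, what is the consistency strength?
\end{question}

\begin{question}
Does a measurable cardinal $\kappa$ yield a clique of two countably closed models with no assumption on $2^\kappa$?
\end{question}

We have not addressed Question 1 of \cite{EFHS}, on self-embeddings whose derived ultrafilter belongs to the model.

\end{document}
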